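# On Whitehead groups of abelian $p$-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime and $G$ a finite abelian $p$-group. We study $SK_1(\mathbb Z[G])$, the torsion subgroup of the Whitehead group of $G$. For every $G$ and every $s$ we determine $\log_p|SK_1(\mathbb Z[G])/p^s|$ with an error $O(N)$, where $N$ is the number of cyclic subgroups of $G$ and the implied constant depends only on the rank. For example, if $G=(C_{p^n})^d$ with $d\ge3$, then
$$\log_p|SK_1(\mathbb Z[G])|=\Big(1-\frac1{(d-1)!}\Big)nN+O(N).$$
We also determine $SK_1(\mathbb Z[C_{p^n}\times C_{p^n}])$ completely. This settles a conjecture of Romero: it is false for every $p\ge5$, and we obtain the formula that replaces it.

## 1. Introduction and main results

Let $G$ be a finite group, and put
$$S(G)=SK_1(\mathbb Z[G])=\ker\big(K_1(\mathbb Z[G])\to K_1(\mathbb Q[G])\big).$$
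The rank of the Whitehead group of $G$ is known from the work of Bass, and Wall showed that its torsion subgroup is $S(G)$ (cf. [O, Theorems 2.6 and 7.4]). So computing the Whitehead group amounts to computing $S(G)$.

Throughout, $p$ is an odd prime, $G$ is a finite abelian $p$-group, and $C_m$ is a cyclic group of order $m$. The basic work on this case is that of Alperin, Dennis, Oliver and Stein [ADOS] (see also [O]). The exponent of $S(G)$ is known, as are the groups
$$S((C_p)^d)\cong (C_p)^{\frac{p^d-1}{p-1}-\binom{p+d-1}{p}},\qquad S(C_p\times C_{p^n})=0,$$
$$S(C_{p^2}\times C_{p^n})\cong (C_p)^{(p-1)(n-1)},\qquad S(C_p\times C_p\times C_{p^n})\cong (C_p)^{np(p-1)/2}.$$
Later treatments use genetic bases [R, BR] or homogeneous functions [DL]. In the families above at most one cyclic factor of $G$ is large. We are concerned with what happens when several are.

We start from the following theorem (cf. [ADOS], [O, Theorem 9.5] and [DL, Section 4]; the group $Cl_1(\mathbb Z[G])$ of [O] equals $S(G)$ for abelian $G$). Choose one generator $\chi$ for each cyclic subgroup of the character group $X$ of $G$. Then $S(G)$ is the quotient of $\prod_\chi\operatorname{Im}\chi$ by one relation for each pair $g,h\in G$. Its $\chi$-component is $\chi(g)$ if $\chi(h)=1$, and is $1$ otherwise.

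We restate this additively. Write $A^*=\operatorname{Hom}(A,\mathbb Q/\mathbb Z)$, and let $\Gamma=\bigoplus_C C^*$, where $C$ runs over the cyclic subgroups of $X$. For a subgroup $K\le X$ and $\theta\in X^*$, let $[K,\theta]\in\Gamma$ have $C$-component $\theta|_C$ if $C\le K$, and $0$ otherwise. Then
$$S(G)\cong\Gamma/P,\qquad P=\big\langle [H,\theta]:\ X/H\text{ is cyclic},\ \theta\in X^*\big\rangle.\tag{1.1}$$
No other input from $K$-theory is needed.

For a finite abelian $p$-group $A$ and an integer $s\ge0$, put
$$\ell_s(A)=\log_p|A/p^sA|,\qquad \ell_\infty(A)=\log_p|A|.$$
Thus $\ell_s(A)-\ell_{s-1}(A)$ is the number of cyclic summands of $A$ of order at least $p^s$. We write $x_+=\max\{x,0\}$, and $\varphi$ for Euler's function. The symbol $[\![\cdot]\!]$ is $1$ if the enclosed statement is true and $0$ if it is false. Finally, $U_1,U_2,\ldots$ are independent random variables, uniform on $[0,1)$, and $\mathbb E$ denotes expectation.

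Our first result is obtained from the $p$-adic orders of sums of roots of unity.

**Theorem 1.1.** *Let $G=C_{p^{n_1}}\times\cdots\times C_{p^{n_d}}$ with $d\ge2$ and $n_1\ge\cdots\ge n_d\ge1$. Let $N$ be the number of cyclic subgroups of $G$, and set $T=n_3U_3+\cdots+n_dU_d$. Then, for $s=0,1,\ldots,\infty$,*
$$\ell_s(S(G))=\sum_{C}\mathbb E\min\{s,\ \log_p|C|,\ T\}+O(N),\tag{1.2}$$
*where $C$ runs over the cyclic subgroups of $G$.*

Here and below, all implied constants depend only on $d$.

**Corollary 1.1.** *If $n_3+\cdots+n_d\le n_2$, and in particular if $d=3$, then*
$$\log_p|S(G)|=\frac{n_3+\cdots+n_d}2\,N+O(N).$$

*Proof.* Write $G=\langle x\rangle\times Y$ with $x$ of order $p^{n_1}$. The subgroups $\langle xy\rangle$ with $y\in Y$ are distinct, so $N\ge p^{n_2+\cdots+n_d}$. For $i\le n_2$ there are at most $p^{2i+n_3+\cdots+n_d}/\varphi(p^i)\le 2Np^{i-n_2}$ cyclic subgroups of order $p^i$. Hence
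$$\sum_C(n_2-\log_p|C|)_+=O(N).\tag{1.3}$$
As $T\le n_2$, we may therefore replace each minimum in (1.2) by $T$ when $s=\infty$. ∎

**Corollary 1.2.** *Let $G=(C_{p^n})^d$ with $d\ge3$. Then*
$$\log_p|S(G)|=\Big(1-\frac1{(d-1)!}\Big)nN+O(N).\tag{1.4}$$
*For $1\le s\le n-\sqrt n$, the number of cyclic summands of $S(G)$ of order at least $p^s$ is*
$$\Big(1-\frac{(s/n)^{d-2}}{(d-2)!}+O\big(n^{-1/2}\big)\Big)N.\tag{1.5}$$

*Proof.* For $0\le u\le n$, the probability that $T\le u$ is $(u/n)^{d-2}/(d-2)!$. So (1.2) and (1.3) give
$$\ell_s:=\ell_s(S(G))=\Big(s-\frac{s^{d-1}}{(d-1)!\,n^{d-2}}\Big)N+O(N)\qquad(0\le s\le n).$$
Since $p^n$ kills $\Gamma$, the case $s=n$ is (1.4).

Let $h=\lfloor\sqrt n\rfloor$. The differences $\ell_s-\ell_{s-1}$ are nonincreasing, so $\ell_s-\ell_{s-1}\ge(\ell_{s+h}-\ell_s)/h$. The same difference is at most $(\ell_s-\ell_{s-h})/h$ if $s\ge h$, and at most $N$ if $s<h$. These bounds yield (1.5). ∎

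In rank two the main term of (1.2) vanishes, and a different method is required. On the basis of computed examples, Romero [R, Conjecture 3.3] proposed a formula for the multiplicity $t_i(n)$ of $C_{p^i}$ in $S(C_{p^n}\times C_{p^n})$. Her conjecture includes the assertions
$$t_1(n)=(p-1)(p^{n-2}+n-2),\qquad t_{n-1}(n)=p-1,\qquad t_i(n)=t_{n-i}(2n-2i)\ \ (n/2<i<n)\tag{1.6}$$
for $n\ge2$. It extends the following expression, displayed in [R] for $n=6$:
$$C_p^{\,(p^4+4)(p-1)}\times C_{p^2}^{\,2(p^3+p)(p-1)}\times C_{p^3}^{\,p^3(p-1)}\times C_{p^4}^{\,2p(p-1)}\times C_{p^5}^{\,p-1}.\tag{1.7}$$
A combinatorial argument on a tree gives the complete answer.

**Theorem 1.2.** *For every odd prime $p$ and every $n\ge2$,*
$$S(C_{p^n}\times C_{p^n})\cong\prod_{i=1}^{n-1}(C_{p^i})^{t_i(n)},$$
*where*
$$t_i(n)=\min\{i,n-i\}\,\varphi(p^{n-i})+(n-2i)_+\,\varphi(p^i).\tag{1.8}$$

**Corollary 1.3.** *The three assertions in (1.6) are true. However, (1.7) is isomorphic to $S(C_{p^6}\times C_{p^6})$ if and only if $p=3$. Thus Romero's conjecture fails for every $p\ge5$.*

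*Proof.* Substitution in (1.8) gives (1.6). For $n=6$ it also gives the multiplicities in (1.7), except that $t_3(6)=3p^2(p-1)$. ∎

*Remark.* For an arbitrary abelian group of odd order, $SK_1$ of the integral group ring is a product of explicit powers of the corresponding groups for the Sylow subgroups (cf. [DL, Section 4]). So both theorems carry over to such groups. We do not treat $p=2$, and Theorem 1.1 does not give the exact isomorphism type of $S(G)$.

Section 2 contains the proof of Theorem 1.1, and Section 3, which is independent of it, that of Theorem 1.2.

## 2. Proof of Theorem 1.1

We normalize the valuation on $\overline{\mathbb Q}_p$ by $\operatorname{ord}_p(p)=1$. For a subgroup $A'$ of a finite abelian $p$-group $A$ we have
$$\max\{\ell_s(A'),\ell_s(A/A')\}\le\ell_s(A)\le\ell_s(A')+\ell_s(A/A').$$
Hence $\ell_s$ changes by at most $c$ on passing to a subgroup of index at most $p^c$, or to the quotient by a subgroup of order at most $p^c$.

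The first lemma rests on the classical triangular factorization of a Vandermonde matrix. The $p$-adic size of such matrices also plays a part in Arsovski's work on Kakeya sets [A].

**Lemma 2.1.** *Let $q=p^m$, and let $\zeta$ be a primitive $q$-th root of unity. Over $\mathbb Z_p[\zeta]$, the matrix $(\zeta^{ak})_{0\le a,k<q}$ is equivalent to a diagonal matrix whose $k$-th entry has $p$-adic order $w_m(k)$, where*
$$|w_m(\lfloor qu\rfloor)-mu|\le1\qquad(0\le u<1).\tag{2.1}$$

*Proof.* We may assume that $m\ge1$. The matrix represents evaluation of polynomials of degree less than $q$ at the points $\zeta^a$. Use the basis $F_k(x)=\prod_{0\le j<k}(x-\zeta^j)$. We have $F_k(\zeta^a)=F_k(\zeta^k)\binom ak_\zeta$, and the Gaussian binomial coefficients $\binom ak_\zeta$ form a unitriangular matrix over $\mathbb Z[\zeta]$. So we can take
$$w_m(k)=\sum_{j=1}^k\operatorname{ord}_p(1-\zeta^j)=\sum_{j=1}^k\frac{p^{\operatorname{ord}_p(j)}}{\varphi(q)}=\frac1{\varphi(q)}\sum_{i=0}^{m-1}\varphi(p^i)\Big\lfloor\frac k{p^i}\Big\rfloor.$$
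Removing the floor signs increases this by at most $1/(p-1)$, and gives $mk/q+k/((p-1)q)$. Thus $|w_m(k)-mk/q|\le1/2$. Since $m/q\le1/2$, (2.1) follows. ∎

For a finite abelian $p$-group $Y$, we identify $\mathbb Z_p[Y]$ with the group of functions $Y\to\mathbb Z_p$. Put $Q=|Y|/\exp(Y)$, and define
$$\Lambda(Y)=\Big\{F\in\mathbb Z_p[Y]:\ \sum_{y\in Y}F(y)\chi(y)\equiv0\ (\mathrm{mod}\ Q)\ \text{ for all characters }\chi:Y\to\overline{\mathbb Q}_p^{\,\times}\Big\}$$
and $W(Y)=\mathbb Z_p[Y]/\Lambda(Y)$.

**Lemma 2.2.** *Let $Y=C_{p^{m_1}}\times\cdots\times C_{p^{m_r}}$ with $m_1\ge\cdots\ge m_r\ge0$ and $r\le d$. Then*
$$\ell_s(W(Y))=|Y|\cdot\mathbb E\min\{s,\ m_2U_2+\cdots+m_rU_r\}+O(|Y|).$$

*Proof.* Denote the expectation by $\mathcal E$, and set $A_0=Y$. As long as $A_l$ is nontrivial, write $A_l=\langle g\rangle\times A_l'$ with $g$ of maximal order $p^e$. Put $A_{l+1}=A_l/\langle g^{p^{e-1}}\rangle$ and $\mathcal O_l=\mathbb Z_p[\zeta]$, where $\zeta$ is a primitive $p^e$-th root of unity.

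Let $\Phi_{p^e}$ be the cyclotomic polynomial. In $\mathbb Z_p[A_l]$, the ideals $(\Phi_{p^e}(g))$ and $(g^{p^{e-1}}-1)$ have intersection zero and sum $(p,\,g^{p^{e-1}}-1)$. Therefore the map
$$\mathbb Z_p[A_l]\longrightarrow\mathcal O_l[A_l']\times\mathbb Z_p[A_{l+1}]$$
is injective, with cokernel $\mathbb F_p[A_{l+1}]$. By iteration, $\mathbb Z_p[Y]$ has index at most $p^{|Y|}$ in $\mathbb Z_p\times\prod_l\mathcal O_l[A_l']$.

Up to Galois conjugacy, the nontrivial characters of $Y$ are given by the maps $\mathcal O_l[A'_l]\to\mathcal O_l$ induced by the characters $\chi'$ of $A_l'$. Let $W_l$ be the image of $\mathcal O_l[A'_l]$ in $\prod_{\chi'}\mathcal O_l/Q\mathcal O_l$. Then $W(Y)$ has index at most $p^{|Y|}$ in $\mathbb Z/Q\mathbb Z\times\prod_lW_l$.

The group $A_l'$ is a product of cyclic groups of orders $p^{m_2'},\ldots,p^{m_r'}$, where $m_i'\le m_i$ and $\sum_i(m_i-m_i')\le l$. Its character table is a Kronecker product of the matrices in Lemma 2.1. So $W_l$ is a direct sum of cyclic $\mathcal O_l$-modules indexed by the tuples $(k_2,\ldots,k_r)$ with $0\le k_i<p^{m_i'}$. The value of $\ell_s$ on such a summand is
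$$\varphi(p^e)\min\Big\{s,\ \Big(\sum_{i=2}^r\big(m_i-w_{m_i'}(k_i)\big)\Big)_+\Big\}.$$
Take $k_i=\lfloor p^{m_i'}U_i\rfloor$. By (2.1), the inner sum differs from $\sum_{i\ge2}m_i(1-U_i)$ by at most $l+r$. As $\varphi(p^e)|A'_l|=|A_l|-|A_{l+1}|$, we obtain
$$\ell_s(W_l)=(|A_l|-|A_{l+1}|)\big(\mathcal E+O(l+1)\big).$$
Also $\ell_s(\mathbb Z/Q\mathbb Z)=\mathcal E+O(\log_p|Y|)$. Adding these estimates and using $|A_l|=p^{-l}|Y|$ completes the proof. ∎

Let $I$ be the $\mathbb Z_p$-module of functions on the set of cyclic subgroups of $X$. For $K\le X$ define $1_K\in I$ by $1_K(C)=[\![C\le K]\!]$. Let $R\subseteq I$ be the span of those $1_H$ for which $X/H$ is cyclic.

**Lemma 2.3.** *We have*
$$\log_p[I:R]=\sum_C\Big(\frac12\log_p|X|-\log_p|C|\Big).$$

*Proof.* The functions $1_C$ with $C$ cyclic form a basis of the integer-valued functions in $I$, by unitriangularity. Regard all these as functions on $X$ through $x\mapsto\langle x\rangle$. For the standard inner product on $\mathbb R^X$, the Gram matrix of the $1_C$ is $(|C\cap C'|)$.

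If $X/H$ and $X/H'$ are cyclic, then the annihilators $D,D'\le X^*$ of $H,H'$ are cyclic, and
$$|H\cap H'|=\frac{|X|}{|D+D'|}=\frac{|X|\,|D\cap D'|}{|D|\,|D'|}.$$
Since $X^*\cong X$, the Gram determinant of the $1_H$ is $\prod_C(|X|/|C|^2)$ times that of the $1_C$. The index is the square root of this ratio. ∎

*Proof of Theorem 1.1.* (i) Set $X_0=X$. As long as $X_j\ne0$, write $X_j=\langle x_j\rangle\oplus Y_j$ with $x_j$ of maximal order $p^{e_j}$, and put $X_{j+1}=\langle px_j\rangle\oplus Y_j$. The cyclic subgroups of $X_j$ not contained in $X_{j+1}$ are the groups $\langle x_j+y\rangle$ with $y\in Y_j$. They are distinct and have order $p^{e_j}$. Thus
$$I=\mathbb Z_p\oplus\bigoplus_j\mathbb Z_p[Y_j],\qquad \Gamma=\bigoplus_j(\mathbb Z/p^{e_j}\mathbb Z)[Y_j].\tag{2.2}$$
The first summand of $I$ belongs to the zero subgroup, and $\langle x_j+y\rangle^*$ is identified with $\mathbb Z/p^{e_j}\mathbb Z$ by evaluation at $x_j+y$.

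Let $b=n_1-n_2$ and $M=p^{n_2+\cdots+n_d}$. For $0\le j\le b$ we have $e_j=n_1-j$ and $Y_j\cong C_{p^{n_2}}\times\cdots\times C_{p^{n_d}}$. Each later step divides one invariant of $X_j$ by $p$, and any $d$ consecutive steps lower its exponent. Hence $e_{b+l}\ge n_2-l$ and $|Y_{b+l}|\le Mp^{-\lfloor l/d\rfloor}$. It follows that
$$N\ge(b+1)M,\qquad\sum_{l\ge0}(l+1)|Y_{b+l}|=O(M).\tag{2.3}$$
Moreover, Lemma 2.2 gives
$$\ell_s(W(Y_j))=|Y_j|\Big(\mathbb E\min\{s,T\}+O\big(1+(j-b)_+\big)\Big).\tag{2.4}$$

(ii) Put $R'=\mathbb Z_p\oplus\bigoplus_j\Lambda(Y_j)\subseteq I$. Suppose that $X/H$ is cyclic. The set $\{y\in Y_j:x_j+y\in H\}$ is empty or a coset of $H\cap Y_j$, and $|H\cap Y_j|$ is a multiple of $|Y_j|/\exp(Y_j)$. Every character sum over this set is divisible by $|H\cap Y_j|$. Therefore $R\subseteq R'$.

By (2.3) and (2.4) with $s=\infty$,
$$\log_p[I:R']=\frac{n_3+\cdots+n_d}2N+O(N).$$
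By Lemma 2.3,
$$\log_p[I:R]=\frac{n_3+\cdots+n_d}2N+\sum_C\Big(\frac{n_1+n_2}2-\log_p|C|\Big).$$
In the last sum the contributions of $j=0,\ldots,b$ cancel. The remaining terms total $O((b+1)M)=O(N)$ by (2.3). So
$$\log_p[R':R]=O(N).\tag{2.5}$$

(iii) For $\theta\in X^*$ and $F\in I$, put $\theta F=(F(C)\,\theta|_C)_C\in\Gamma$. If $\theta_1,\ldots,\theta_d$ generate $X^*$, then $P=\sum_i\theta_iR$. Let $P'=\sum_i\theta_iR'$. As $[P':P]\le[R':R]^d$, (2.5) shows that
$$\ell_s(S(G))=\ell_s(\Gamma/P')+O(N).$$

The group $\Gamma/P'$ splits along (2.2) as a direct sum of groups $S_j$. Fix $j$ and let $q=p^{e_j}$. For $\theta\in X^*$ and $y\in Y_j$, define $\tilde\theta(y)\in\{0,\ldots,q-1\}$ by $\theta(x_j+y)=\tilde\theta(y)/q$. Then $S_j$ is the quotient of $(\mathbb Z/q\mathbb Z)[Y_j]$ by all pointwise products $\tilde\theta F$ with $F\in\Lambda(Y_j)$. Characters of $X_j$ extend to $X$, so $\tilde\theta$ is identically $1$ for some $\theta$. Hence $S_j$ is a quotient of $W(Y_j)/qW(Y_j)$.

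For $a=0,\ldots,q-1$ we have the finite Fourier expansion
$$a=\frac{q-1}2+\sum_{\omega^q=1,\ \omega\ne1}\frac{\omega^a}{\omega^{-1}-1}.$$
Each $p/(\omega^{-1}-1)$ is integral, and $y\mapsto\omega^{\tilde\theta(y)}$ is a root of unity times a character of $Y_j$. Thus $p\tilde\theta$ is a linear combination of characters with integral coefficients. It follows that $p\tilde\theta F\in\Lambda(Y_j)$ for all $F\in\Lambda(Y_j)$.

So the kernel of $W(Y_j)/qW(Y_j)\to S_j$ is killed by $p$, and its order is at most $p^{|Y_j|}$. Consequently
$$\ell_s(S_j)=\ell_{\min\{s,e_j\}}(W(Y_j))+O(|Y_j|).$$
Summing over $j$ and applying (2.4) and (2.3), we obtain (1.2). ∎

## 3. Proof of Theorem 1.2

In this section $X=(\mathbb Z/p^n\mathbb Z)^2$. Let $V$ be the module of linear forms $\mathbb Z_p^2\to\mathbb Z_p$. It maps onto $X^*$, the form $\theta$ giving the character $x\mapsto\theta(x)/p^n$.

We use the standard rooted tree of the $p$-adic projective line. The root $o$ has level $0$, and the vertices of level $\delta\ge1$ are the points of $\mathbb P^1(\mathbb Z/p^\delta\mathbb Z)$. We regard a vertex as the set of primitive vectors of $\mathbb Z_p^2$ reducing to it, and $o$ as the set of all primitive vectors. Each vertex is then the disjoint union of its children. The root has $p+1$ children, and every other vertex has $p$. The number of vertices of level $\delta$ is
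$$v_0=1,\qquad v_\delta=(p+1)p^{\delta-1}\quad(\delta\ge1).$$

For a vertex $D$ of level $\delta\le n$, put $H_D=\langle x\rangle+p^\delta X$ with any $x\in D$. These are exactly the subgroups of $X$ with cyclic quotient. The cyclic subgroups of order $p^{n-k}$ are the groups $p^kH_D$ with $D$ of level $n-k$, each occurring once. For $\delta+k\le n$ write
$$[D,k,\theta]=[p^kH_D,\theta],\qquad\langle D,k,\theta\rangle=[D^-,k,\theta]-p[D,k,\theta].$$
Here $D^-$ is the parent of $D$, and the term involving $D^-$ is omitted if $D=o$.

Let $E$ have level less than $n-k$, so that $K=p^kH_E$ is not cyclic. Its $p+1$ maximal subgroups are the groups $p^kH_D$ with $D^-=E$, together with $p^{k+1}H_{E^-}$ if $E\ne o$. A cyclic subgroup of $K$ lies in all of them if it lies in $pK$, and in exactly one otherwise. Hence
$$[E,k,\theta]-\sum_{D^-=E}[D,k,\theta]=\langle E,k+1,\theta\rangle.\tag{3.1}$$

For an integer $a\ge0$ define
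$$L_D(a)=\{\theta\in V:\ \theta(D)\subseteq p^a\mathbb Z_p\}.$$
In particular $L_o(a)=p^aV$. Let $E$ have level $\delta-1$, and choose coordinates $\xi,\eta\in V$ such that $(1,0)\in E$. For $|i|\le(p-1)/2$, let $D_i$ be the child of $E$ containing $(1,ip^{\delta-1})$. These are all the children if $E\ne o$. We have
$$L_{D_i}(a)=\mathbb Z_p\,p^a\xi\oplus\mathbb Z_p\,p^{(a-\delta)_+}\eta_i,\qquad\text{where }\eta_i=\eta-ip^{\delta-1}\xi.\tag{3.2}$$
Thus, for any vertex $D$ of level $\delta\ge0$,
$$\log_p[V:L_D(a)]=\lambda_\delta(a):=a+(a-\delta)_+.$$
For $E$ of level $\delta-1$ we also have
$$\bigcap_{D^-=E}L_D(a)=L_E(a),\qquad\sum_{D^-=E}L_D(a)=L_E\big(a-[\![a\ge\delta]\!]\big).\tag{3.3}$$
The first equality is immediate, and the second follows from (3.2). The extra child of the root does not affect it, since its lattice lies in $p^{(a-1)_+}V$.

**Lemma 3.1.** *Let $E$ have level $\delta-1$, and let $D$ run over its children. Suppose that the integers $a,y\ge0$ satisfy one of the conditions*
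$$\text{(I)}\quad a-[\![a\ge\delta]\!]\le y\le a+1,\qquad\qquad\text{(II)}\quad a+2\le y\le\delta.$$
*Put $\alpha=\min\{y,a+1\}$. Put $y'=a-[\![a\ge\delta]\!]$ in case* (I), *and $y'=y-1$ in case* (II). *Then:*

(a) *$L_D(y)+pL_D(a)=L_D(\alpha)$.*

(b) *Every $\mu\in L_E(\alpha)$ can be written as $\sum_D\theta_D$ with $\theta_D\in L_D(a)$ and $\mu-p\theta_D\in L_D(y)$.*

(c) *$\sum_D\big(L_D(a)\cap p^{-1}L_D(y)\big)=L_E(y')$.*

*Proof.* In case (I) we have $pL_D(a)\subseteq L_D(y)$. This gives (a), and with (3.3) it gives (c). Since $L_E(y)\subseteq L_E(y')=\sum_DL_D(a)$, each $\mu\in L_E(y)$ is a sum of elements $\theta_D\in L_D(a)$. Both $\mu$ and $p\theta_D$ lie in $L_D(y)$, so (b) holds.

In case (II) we have $\delta\ge2$, so $E\ne o$. By (3.2), $L_{D_i}(c)$ has basis $p^c\xi,\eta_i$ for every $c\le\delta$. This gives (a). It also shows that the intersection in (c) is $L_D(y-1)$, so (c) follows from (3.3).

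It suffices to check (b) on the basis $p^{a+1}\xi,\eta$ of $L_E(a+1)$. For $\mu=p^{a+1}\xi$, take every $\theta_{D_i}$ equal to $p^a\xi$. For $\mu=\eta$, take $\theta_{D_0}=\eta$ and $\theta_{D_i}=ip^{\delta-2}\xi$ for $i\ne0$. These forms lie in the required lattices because $\delta-2\ge a$, and their sum is $\eta$. Finally, $\mu-p\theta_{D_i}$ equals $\eta_i$ for $i\ne0$, and $(1-p)\eta_0$ for $i=0$. ∎

Now fix $s\in\{1,\ldots,n\}$. For integers $t,\delta,x,k\ge0$ define
$$\rho_t=\Big(\min\Big\{s,\ \Big\lfloor\frac t3\Big\rfloor,\ \Big\lfloor\frac{t+s-n}2\Big\rfloor,\ 2n-t\Big\}\Big)_+,$$
$$f_\delta(x)=\min\Big\{x,\ \Big\lfloor\frac{x+\delta}2\Big\rfloor\Big\},\qquad\alpha(k,\delta)=f_\delta\big(\min\{k,\rho_{2k+\delta}\}\big).$$
The next lemma shows that these numbers solve the recursion arising from Lemma 3.1.

**Lemma 3.2.** *Let $1\le k<n$. For $0\le\delta\le n-k$ put $a_\delta=\alpha(k-1,\delta+1)$ and $z_\delta=\min\{\delta,\ \delta+k+s-n\}$, and let*
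$$y_\delta=\begin{cases}z_\delta&\text{if }z_\delta>k,\\ f_\delta(\rho_{2k+\delta})&\text{if }z_\delta\le k.\end{cases}$$
*Then, for $1\le\delta\le n-k$, the pair $(a,y)=(a_\delta,y_\delta)$ satisfies* (I) *or* (II), *with $\alpha=\alpha(k,\delta)$ and $y'=y_{\delta-1}$. Moreover,*
$$y_{n-k}=\min\{s,n-k\},\qquad y_0=\lfloor\rho_{2k}/2\rfloor\le a_0+1.\tag{3.4}$$

*Proof.* Let $1\le\delta\le n-k$ and $t=2k+\delta$. Then $2n-t\ge\delta$, $z_\delta\le s$ and $|\rho_t-\rho_{t-1}|\le1$. The definition of $\rho_t$ gives
$$z_\delta\ge k\ \Longrightarrow\ \rho_t\ge k,\qquad\qquad z_\delta\le k\ \Longrightarrow\ \rho_{t-1}\le k-1.$$
In particular, if $z_\delta=k$, then $\rho_t=k\le\delta$ and $y_\delta=z_\delta$.

Suppose that $z_\delta>k$. Then $a_\delta=k-1$ and $k+1\le y_\delta\le\delta$. So (II) holds, with $\alpha=k=\alpha(k,\delta)$ and $y'=z_{\delta-1}=y_{\delta-1}$.

Suppose that $z_\delta\le k$. Then $a_\delta=f_{\delta+1}(\rho_{t-1})$ and $y_\delta=f_\delta(\rho_t)=\alpha(k,\delta)$. By considering $x<\delta$, $x=\delta$ and $x>\delta$ separately, we find that
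$$f_{\delta+1}(x)-[\![f_{\delta+1}(x)\ge\delta]\!]=f_{\delta-1}(x).$$
Hence $a_\delta-[\![a_\delta\ge\delta]\!]=f_{\delta-1}(\rho_{t-1})=y_{\delta-1}$. To obtain (I), it remains to show that $y_{\delta-1}\le y_\delta\le a_\delta+1$.

The function $f_\delta(x)$ is nondecreasing in both $\delta$ and $x$, and $f_\delta(x+1)\le f_\delta(x)+1$. This proves the second inequality, and also the first if $\rho_{t-1}\le\rho_t$. If $\rho_{t-1}>\rho_t$, then $\rho_t=2n-t\ge\delta$ and $\rho_{t-1}=\rho_t+1$. In that case $y_{\delta-1}=\lfloor(\rho_t+\delta)/2\rfloor=y_\delta$.

We turn to (3.4). For $\delta=n-k$ we have $z_\delta=\min\{s,\delta\}$. If $z_\delta\le k$, then
$$\rho_t=\min\Big\{s,\ \Big\lfloor\frac{2k+\delta}3\Big\rfloor,\ \Big\lfloor\frac{k+s}2\Big\rfloor,\ \delta\Big\}=z_\delta.$$
So $y_{n-k}=\min\{s,n-k\}$ in either case. Finally, $\rho_{2k-1}\le k-1$, and therefore
$$y_0=f_0(\rho_{2k})\le f_1(\rho_{2k-1})+1=a_0+1.\qquad∎$$

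From now on we work in $\Gamma/p^s\Gamma$. Let $\Gamma_k$ be the sum of its components with $|C|\le p^{n-k}$, and let $P_k$ be the intersection of $\Gamma_k$ with the image of $P$. Then $\Gamma_n=0$, and for $k<n$ we have
$$\Gamma_k/\Gamma_{k+1}=\bigoplus_{D\text{ of level }n-k}V/L_D(\min\{s,n-k\}).\tag{3.5}$$
If $D$ has level $n-k$, then $[D,k,\theta]$ maps to the class of $\theta$ in the $D$-component of (3.5). If this class is zero, then $[D,k,\theta]$ is itself zero. Indeed, the restriction of $\theta$ to the cyclic group $p^kH_D$ is then a multiple of $p^s$, and so are its restrictions to all subgroups.

**Lemma 3.3.** *For $1\le k<n$, the cokernel of $P_k\to\Gamma_k/\Gamma_{k+1}$ has order $p^{c_k}$, where*
$$c_k=2\Big\lfloor\frac{\rho_{2k}}2\Big\rfloor+\sum_{\delta=1}^{n-k}\Big(v_\delta\lambda_\delta\big(\alpha(k,\delta)\big)-v_{\delta-1}\lambda_{\delta-1}\big(\alpha(k,\delta)\big)\Big).\tag{3.6}$$
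*For $k=0$ the cokernel is trivial.*

*Proof.* We prove the following statement at the same time, by induction on $k\ge1$:

$(*_k)$ The group $P_k$ is generated by the elements $\langle D,k,\theta\rangle$, where $D$ has level $\delta\le n-k$ and $\theta\in L_D(\alpha(k-1,\delta+1))$.

(i) By (3.1), $P_0$ is generated by the $[D,0,\theta]$ with $D$ of level $n$, and the $\langle E,1,\theta\rangle$ with $E$ of level less than $n$. Elements of the first kind map onto $\Gamma_0/\Gamma_1$, and a sum of them lying in $\Gamma_1$ is zero. Elements of the second kind lie in $\Gamma_1$. This proves the assertion for $k=0$. It also proves $(*_1)$, since $\alpha(0,\delta+1)=0$.

(ii) Assume $(*_k)$ with $1\le k<n$, and use the notation of Lemma 3.2. Cut the tree off at level $n-k$, and call the vertices of that level *leaves*. For $D$ of level $\delta$ put
$$B_D=L_D(a_\delta),\qquad Y_D=L_D(y_\delta).$$
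A general element of $P_k$ is $u=\sum_D\langle D,k,\theta_D\rangle$ with $\theta_D\in B_D$. Starting from $\psi(o)=-p\theta_o$, define
$$\mu(E)=\psi(E)+\sum_{D^-=E}\theta_D,\qquad\psi(D)=\mu(E)-p\theta_D\quad(D^-=E)\tag{3.7}$$
for each non-leaf $E$. Then
$$u=\sum_{E\text{ not a leaf}}\langle E,k+1,\mu(E)\rangle+\sum_{D\text{ a leaf}}[D,k,\psi(D)].\tag{3.8}$$
To see this, expand the first sum by (3.1) and compare the terms at each vertex. In particular, the image of $u$ in (3.5) is $(\psi(D)\bmod Y_D)_{D\text{ a leaf}}$.

The rules (3.7) can be started at any vertex $E$. Given an *input* $\psi(E)\in V$ and a choice of $\theta_D\in B_D$ for all proper descendants $D$ of $E$, they produce an *output* in $\bigoplus_DV/Y_D$. This sum is over the leaves at or below $E$, and the output depends linearly on the data. We claim that
$$\text{the output can be made zero}\iff\psi(E)\in Y_E.\tag{3.9}$$

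This is clear for a leaf. Let $E$ have level $\delta-1$, and assume (3.9) for its children. Then the output can be made zero exactly when there are $\theta_D\in B_D$, one for each child, with $\mu(E)-p\theta_D\in Y_D$. In that case Lemma 3.1(a) and (3.3) give
$$\mu(E)\in L_E(\alpha(k,\delta)).\tag{3.10}$$
Write $\mu(E)=\sum_D\theta_D'$ as in Lemma 3.1(b). Then $\psi(E)=\sum_D(\theta'_D-\theta_D)$, and each summand lies in $B_D\cap p^{-1}Y_D$. So $\psi(E)\in Y_E$ by Lemma 3.1(c). Conversely, if $\psi(E)\in Y_E$, then by Lemma 3.1(c) we can write $\psi(E)=-\sum_D\theta_D$ with $\theta_D\in B_D\cap p^{-1}Y_D$. This gives $\mu(E)=0$ and $\psi(D)\in Y_D$ for each child. Thus (3.9) holds.

(iii) We now deduce $(*_{k+1})$. If $u\in P_{k+1}$, then its output is zero. So the second sum in (3.8) vanishes, and (3.10) holds at every non-leaf. Hence $u$ lies in the group described in $(*_{k+1})$.

Conversely, let $E$ be a non-leaf of level $\delta-1$, and let $\mu\in L_E(\alpha(k,\delta))$. Choose $\theta_D$ for the children of $E$ by Lemma 3.1(b). By (3.9), this choice extends to the further descendants of $E$ so as to give output zero. Set all other $\theta_D$ equal to zero. Then (3.8) shows that $P_{k+1}$ contains
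$$\langle E,k+1,\mu\rangle+\sum_{E'}\langle E',k+1,\mu(E')\rangle,$$
where $E'$ runs over the non-leaf proper descendants of $E$, and each $\mu(E')$ satisfies (3.10) at $E'$. By descending induction on the level, $\langle E,k+1,\mu\rangle\in P_{k+1}$. This proves $(*_{k+1})$.

(iv) Let $J_E$ be the group of all outputs at $E$, and let $K_E$ be the subgroup of outputs with input zero. By (3.9), the input induces an isomorphism $V/Y_E\cong J_E/K_E$. For a leaf we have $J_E=V/Y_E$.

Let $E$ be a non-leaf of level $\delta-1$, with children $D$. When the input at $E$ is arbitrary, $\mu(E)$ and the $\theta_D$ can be chosen independently. Therefore $\bigoplus_DK_D\subseteq J_E\subseteq\bigoplus_DJ_D$, and
$$\Big(\bigoplus_DJ_D\Big)\Big/J_E\ \cong\ \operatorname{coker}\Big(V\to\bigoplus_DV/(Y_D+pB_D)\Big),$$
where the map is diagonal. By Lemma 3.1(a) and (3.3), the logarithm to base $p$ of the order of this group is
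$$\sum_D\lambda_\delta(\alpha(k,\delta))-\lambda_{\delta-1}(\alpha(k,\delta)).$$
Adding over all non-leaves shows that the sum over $\delta$ in (3.6) equals $\log_p[\Gamma_k/\Gamma_{k+1}:J_o]$.

The image of $P_k$ consists of the outputs at $o$ with input in $pB_o$. By (3.4) we have $pB_o\subseteq Y_o$, so this image is $K_o$. Finally, $\log_p[J_o:K_o]=2y_0=2\lfloor\rho_{2k}/2\rfloor$. This proves (3.6). ∎

*Proof of Theorem 1.2.* Write $\ell_s=\ell_s(S(C_{p^n}\times C_{p^n}))$. By (1.1) and Lemma 3.3, $\ell_s=\sum_{k=1}^{n-1}c_k$.

Put $\Delta_\delta=v_\delta-v_{\delta-1}$, so that $\Delta_1=p$ and $\Delta_\delta=p^\delta-p^{\delta-2}$ for $\delta\ge2$. Then
$$\sum_{\substack{1\le\delta\le h\\ \delta\equiv h\ (\mathrm{mod}\ 2)}}\Delta_\delta=p^h-[\![2\mid h]\!]\qquad(h\ge0).\tag{3.11}$$
Let $g_\delta(x)=v_\delta\lambda_\delta(f_\delta(x))-v_{\delta-1}\lambda_{\delta-1}(f_\delta(x))$. We have $g_\delta(0)=0$, and for $i\ge1$,
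$$g_\delta(i)-g_\delta(i-1)=\begin{cases}\Delta_\delta&\text{if }i<\delta,\\ \Delta_\delta-v_{\delta-1}&\text{if }i=\delta,\\ 2\Delta_\delta\,[\![2\mid i-\delta]\!]&\text{if }i>\delta.\end{cases}\tag{3.12}$$
The $\delta$-th summand in (3.6) is the sum of these increments over $1\le i\le\min\{k,\rho_{2k+\delta}\}$. We count the first term of (3.6) as a contribution of $2$ from each even $i$ with $1\le i\le\rho_{2k}$, and assign it the value $\delta=0$.

Now collect the contributions with given $t=2k+\delta$ and given $i\in\{1,\ldots,\rho_t\}$. Put $h=\min\{t-2i,\ 2n-t\}$. Then $h\ge i$ and $h\equiv t\pmod2$. The conditions $k\ge i$ and $k+\delta\le n$ say that $\delta\le h$.

If $i\not\equiv t\pmod2$, only the terms with $\delta>i$ survive in (3.12), and they telescope to $p^h-p^{i-1}$. If $i\equiv t\pmod2$ and $i\ge2$, then by (3.11) the total is
$$\big(p^h-[\![2\mid t]\!]\big)-v_{i-1}+\big(p^{i-2}-[\![2\mid t]\!]\big)+2[\![2\mid t]\!]=p^h-p^{i-1}.$$
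If $i=1$ and $t$ is odd, the total is $p^h-v_0=p^h-1$. So it is $p^h-p^{i-1}$ in every case.

Setting $j=t-2i$ and writing out the condition $i\le\rho_t$, we arrive at
$$\ell_s=\sum_{i=1}^s\ \sum_{\max\{i,\,n-s\}\le j\le2n-3i}\Big(p^{\min\{j,\ 2n-2i-j\}}-p^{i-1}\Big).\tag{3.13}$$
This also holds for $s=0$.

On passing from $s-1$ to $s$, two kinds of terms are added to (3.13). The first have $j=n-s$ and $i\le\min\{s-1,n-s\}$. The second have $i=s$, and occur only if $2s\le n$. Hence, for $1\le s\le n$,
$$\ell_s-\ell_{s-1}=\sum_{i=1}^{\min\{s-1,\,n-s\}}(p^{n-s}-p^{i-1})+\sum_{s\le h\le n-s}(p^h-p^{s-1}).$$
Expand each difference by $p^a-p^b=\sum_{b<m\le a}\varphi(p^m)$. For $1\le m\le n-s$, the coefficient of $\varphi(p^m)$ is then $m$ if $m<s$, and $n-m$ if $m\ge s$. Equivalently,
$$\ell_s-\ell_{s-1}=\sum_{m=1}^{n-s}\min\{m,n-m\}\,\varphi(p^m)+\sum_{m\ge s}(n-2m)_+\,\varphi(p^m).\tag{3.14}$$

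The left side of (3.14) counts the cyclic summands of order at least $p^s$. It vanishes for $s=n$, so there are no summands of order $p^n$ or more. Subtracting (3.14) for $s=i+1$ from (3.14) for $s=i$ gives (1.8). ∎
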